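\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathrm{CC}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\powerset}{\mathcal{P}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}

\begin{document}

\title{Chromatic compactness does not imply the existence of a measurable cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 By the theorem of de Bruijn and Erd\H{o}s, the finite subgraphs of a graph decide whether it can be colored with a given finite number of colors. The analogous statement for countably many colors and subgraphs of cardinality less than $\kappa$ is true if $\kappa$ is $\omega_1$-strongly compact. We show that the converse fails badly. Relative to a supercompact cardinal, it is consistent that the statement holds for some $\kappa$ although there are no measurable cardinals, and not even any weakly compact cardinals. In our model the same $\kappa$ also works whenever the number of colors is a successor cardinal below $\kappa$.
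\end{abstract}

\maketitle

\section{Introduction}

By a \emph{graph} we mean a set of vertices carrying a binary relation, called adjacency, and by a \emph{homomorphism} we mean a map sending adjacent pairs to adjacent pairs. Subgraphs are always induced. For a cardinal $\mu$, the complete graph $K_\mu$ has vertex set $\mu$ and adjacency relation $\ne$. A homomorphism into $K_\mu$ is called a \emph{$\mu$-coloring}.

Several principles asserting the existence of graph homomorphisms can be proved from large cardinals, and one would like to know whether the large cardinals can be recovered from them. Wilson \cite{WilWVP} derived Weak Vop\v{e}nka's Principle in $V_{\kappa+1}$, for supercompact $\kappa$, by using an ultrafilter to map one product of graphs into another. He then showed that such homomorphisms can be made to encode elementary embeddings, so that the principle is equivalent to ``$\mathrm{Ord}$ is Woodin'' \cite{WilStrength}. This article concerns an older principle of the same kind, \emph{chromatic compactness}:
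\begin{quote}
 $\CC(\kappa,\mu)$: if every subgraph of a graph $\Gamma$ of cardinality less than $\kappa$ is $\mu$-colorable, then $\Gamma$ is $\mu$-colorable.
\end{quote}
No bound is placed on the cardinality of $\Gamma$.

De Bruijn and Erd\H{o}s \cite{BruErd} proved $\CC(\aleph_0,n)$ for every finite $n$. Their theorem follows from the existence of ultrafilters, and L\"auchli \cite{Lau} showed in ZF that for $n \ge 3$ it implies that every filter extends to an ultrafilter. The case of infinitely many colors goes back to Erd\H{o}s and Hajnal \cite{ErdHaj}, who showed that $\CC(\kappa,\aleph_0)$ fails for all $\kappa < \beth_\omega$. Shelah \cite{SheTribute, SheIncompactness} showed that it fails for all $\kappa$ if $V = L$.

The known sufficient condition is the following large cardinal property. Let $\powerset_\kappa(X)$ denote the set of subsets of $X$ of size less than $\kappa$, and call an ultrafilter on it \emph{fine} if each element of $X$ belongs to almost all of these subsets. An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every $\kappa$-complete filter extends to a countably complete ultrafilter. Equivalently, $\powerset_\kappa(X)$ carries a countably complete fine ultrafilter for every set $X$ (Bagaria and Magidor \cite{BagMagRadicals, BagMagOmega1}). Such a cardinal satisfies $\CC(\kappa,\aleph_0)$: choose an $\aleph_0$-coloring of each small subgraph and give each vertex the color that it almost always receives.

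L\"auchli's theorem suggests that this implication should reverse, and many related implications do. Compactness statements about the radical of $\mathbb{Z}$ and about products of Lindel\"of spaces characterize $\omega_1$-strong compactness \cite{BagMagRadicals, BagMagOmega1}. Likewise, Boney and Unger \cite{BonUng} showed that the theorem of Makkai and Par\'e on accessible images, in the form given by Brooke-Taylor and Rosick\'y \cite{BroRos}, is equivalent to its large cardinal hypothesis.

There are consistency results for chromatic compactness at accessible cardinals, due to Shelah \cite{SheTribute}, to Foreman \cite{For}, and to Jirattikansakul, Oren, and Rinot \cite{JirOreRin}, among others. These restrict the cardinality of the graph and produce colorings with uncountably many colors. As far as we know, every previous model of $\CC(\kappa,\aleph_0)$ contains an $\omega_1$-strongly compact cardinal, and in particular a measurable cardinal. We will show that neither is needed.

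\begin{thm}\label{thm:main}
 If $\mathrm{ZFC}$ is consistent with the existence of a supercompact cardinal, then it is consistent with the conjunction of the following statements.
 \begin{enumerate}
  \item There is no weakly compact cardinal.
  \item There are an inaccessible cardinal $\kappa$ and a weakly inaccessible cardinal $\delta < 2^{\aleph_0}$ such that $\CC(\kappa,\mu)$ holds for every infinite cardinal $\mu < \kappa$ with $\cf(\mu) \ne \delta$.
 \end{enumerate}
\end{thm}

In particular, the model satisfies $\CC(\kappa,\aleph_0)$, and it satisfies $\CC(\kappa,\mu)$ for every infinite successor cardinal $\mu < \kappa$. Because it has no measurable cardinal, it does not satisfy Weak Vop\v{e}nka's Principle. We record two consequences of chromatic compactness, which are therefore also consistent with the absence of weakly compact cardinals. The first is an instance of the Makkai--Par\'e theorem. The second is a weak form of Hedetniemi's conjecture, whose full form fails for infinite chromatic numbers by Hajnal \cite{Haj}.

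\begin{cor}\label{cor:consequences}
 In the model of Theorem \ref{thm:main}, the following hold for $\kappa$ and $\mu$ as in that theorem.
 \begin{enumerate}
  \item The category of $\mu$-colorable graphs is accessible.
  \item If $\Gamma$ is not $\mu$-colorable and $\Delta$ is not $\nu$-colorable for any $\nu < \kappa$, then the product $\Gamma \times \Delta$ is not $\mu$-colorable.
 \end{enumerate}
\end{cor}

The reason that L\"auchli's theorem does not generalize is that an infinite supply of colors always has room for more. If we prevent this by precoloring a clique with all the available colors, then the large cardinal can be recovered. We include this observation for contrast. Its proof adapts an argument familiar from the finite case (compare Greenwell and Lov\'asz \cite{GreLov}), and we make no claim of novelty for it.

\begin{prop}[ZFC]\label{prop:retraction}
 An uncountable cardinal $\kappa$ is $\omega_1$-strongly compact if and only if the following holds for every graph $\Gamma$ having $K_\omega$ as a subgraph: if every subgraph of $\Gamma$ of cardinality less than $\kappa$ that contains $K_\omega$ retracts onto it, then so does $\Gamma$.
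\end{prop}

Theorem \ref{thm:main} will be proved in two steps. For a countably complete ultrafilter $\cU$, let $j_\cU$ denote the ultrapower embedding. We say that $\cU$ is \emph{small at} an infinite cardinal $\mu$ if $|j_\cU(\mu)| = \mu$, meaning that there are only $\mu$ many functions into $\mu$ up to equality almost everywhere. The first step shows that chromatic compactness obtained from small ultrafilters survives the addition of Cohen reals, even when these destroy the ultrafilters.

\begin{prop}[ZFC]\label{prop:Cohen}
 Let $\kappa$ be a cardinal and let $\rho, \mu < \kappa$ be infinite cardinals. Suppose that for arbitrarily large $\lambda$ there is a countably complete fine ultrafilter on $\powerset_\kappa(\lambda)$ that is small at both $\rho$ and $\mu$. Then $\CC(\kappa,\mu)$ holds after adding $\rho$ many Cohen reals.
\end{prop}

The second step removes all weakly compact cardinals above a measurable cardinal $\delta$ while keeping such ultrafilters. Adding $\delta^+$ many Cohen reals then removes the remaining ones.

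\begin{thm}[ZFC + GCH]\label{thm:small}
 Let $\kappa$ be supercompact, let $\delta < \kappa$ be measurable, and assume that there is no inaccessible cardinal above $\kappa$. Then there is a forcing extension $W$, with no new $\delta$-sequences of ordinals, in which the following hold.
 \begin{enumerate}
  \item\label{item:no-wc} The cardinal $\kappa$ is inaccessible, and no cardinal above $\delta$ is weakly compact.
  \item\label{item:ultrafilters} For arbitrarily large $\lambda$ there is a $\delta$-complete fine ultrafilter on $\powerset_\kappa(\lambda)$ that is small at every infinite cardinal $\mu < \kappa$ with $\cf(\mu) \ne \delta$.
 \end{enumerate}
\end{thm}

Several ingredients come from earlier work. Destroying a large cardinal with a generic tree, and restoring it by adding a branch, is Kunen's method \cite{Kun}. The idea of letting the ultrapower by a smaller measurable cardinal supply the branch appears in work of Gitik \cite{Git}, and related constructions are given by You and Yuan \cite{YouYua} and by Lambie-Hanson, Rinot, and Zhang \cite{LamRinZha}. Lifting an ultrapower embedding generically through Cohen forcing goes back to Prikry \cite{Pri}, and small ultrapowers are used to bound chromatic numbers in \cite{For, JirOreRin}. What we add is a way to combine these ideas. We keep $j_\cU(\delta^+)$ small for all $\lambda$ at once, so that the embeddings needed for graphs of every size are restored by $\sigma$-centered forcing. Such forcing cannot lower an infinite chromatic number.

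Section \ref{sec:colorings} contains the proofs of Propositions \ref{prop:retraction} and \ref{prop:Cohen}, and Section \ref{sec:small} contains the proof of Theorem \ref{thm:small}. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:consequences} and say what remains open.

\section{Colorings and ultrafilters}\label{sec:colorings}

We begin with the case in which an ultrafilter can be extracted from a coloring.

\begin{proof}[Proof of Proposition \ref{prop:retraction}]
 Suppose that $\kappa$ is $\omega_1$-strongly compact and that the small subgraphs of $\Gamma$ retract onto $K_\omega$. For each $x \in \powerset_\kappa(\Gamma)$ choose a retraction $c_x : x \cup K_\omega \to K_\omega$. Fix a countably complete fine ultrafilter on $\powerset_\kappa(\Gamma)$ and send each vertex $v$ to the value that $c_x(v)$ takes for almost all $x$. This defines a retraction of $\Gamma$.

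 For the converse, let $F$ be a $\kappa$-complete filter on a set $I$. Let $\Gamma$ be the graph whose vertices are the functions $I \to \omega$, two functions being adjacent if they differ at every point of some set in $F$. The constant functions form a copy of $K_\omega$. A subgraph of size less than $\kappa$ has fewer than $\kappa$ edges, so there is a single point of $I$ at which all of its adjacent pairs differ, and evaluation at that point is a retraction. By hypothesis there is therefore an $\omega$-coloring $c$ of $\Gamma$ that sends each constant function to its value.

 For $A \subset I$ and distinct $a,b \in \omega$, let $[A;a,b]$ be the function with value $a$ on $A$ and value $b$ elsewhere. It is adjacent to every constant other than $a$ and $b$, so its color is $a$ or $b$. If its color is $a$, then for every $d \ne a$ the adjacent function $[A;d,a]$ must have color $d$. Three steps of the form $(a,b) \mapsto (d,a)$ lead from any pair of distinct numbers to any other, so the family
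 \[ U = \{A \subset I : c([A;a,b]) = a\} \]
 does not depend on $a$ and $b$. It has two properties.

 First, every countable partition of $I$ has a piece in $U$. To see this, let $f : I \to \omega$, let $n = c(f)$, and let $A = f^{-1}\{n\}$. For $m \ne n$ the function $[A;m,n]$ is adjacent to $f$, so its color is $m$ and $A \in U$. Second, if $A,B \in U$ then $A \cap B$ meets every set in $F$. This is because $[A;0,1]$ and $[B;0,2]$ have the same color, hence are not adjacent, and they agree exactly on $A \cap B$.

 It follows that $U$ contains exactly one of each pair of complementary sets, is closed upward, and includes $F$. Given sets $A_n \in U$ for $n < \omega$, partition $I$ into $\bigcap_n A_n$ and the sets $\big(\bigcap_{m<n} A_m\big) \setminus A_n$. The piece lying in $U$ meets every $A_n$, so it is $\bigcap_n A_n$. Thus $U$ is a countably complete ultrafilter extending $F$.
\end{proof}

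Without a precolored clique, a coloring may combine countably many partial colorings that have nothing to do with each other. The next lemma exploits this. Let $\Fn(Y,2)$ be the poset of finite partial functions from $Y$ to $2$.

\begin{lem}[ZFC]\label{lem:centered}
 Let $|Y| \le 2^{\aleph_0}$ and let $\mu$ be an infinite cardinal. If $\Fn(Y,2)$ forces that a graph $\Gamma$ of the ground model is $\mu$-colorable, then $\Gamma$ is $\mu$-colorable.
\end{lem}
\begin{proof}
 The product space $2^Y$ is separable by the Hewitt--Marczewski--Pondiczery theorem. So there are functions $d_n : Y \to 2$ for $n < \omega$ such that every condition is contained in one of them. Let $\dot c$ be a name for a $\mu$-coloring of $\Gamma$. For each vertex $v$, choose a condition $p_v$ and an ordinal $\alpha_v < \mu$ such that $p_v$ forces $\dot c(v) = \alpha_v$, and choose $n_v$ such that $p_v \subset d_{n_v}$. If $v$ is adjacent to $w$ and $n_v = n_w$, then $p_v \cup p_w$ is a condition, so $\alpha_v \ne \alpha_w$. Therefore $v \mapsto \langle n_v,\alpha_v \rangle$ is a coloring with $\aleph_0 \cdot \mu = \mu$ colors.
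\end{proof}

We will repeatedly use Silver's lifting criterion. If $j : M \to N$ is elementary, $G$ is $M$-generic for $\bP$, and $H$ is $N$-generic for $j(\bP)$ with $j[G] \subset H$, then $j$ extends to an elementary embedding $M[G] \to N[H]$.

\begin{proof}[Proof of Proposition \ref{prop:Cohen}]
 Let $C : \rho \to 2$ be $V$-generic for $\Fn(\rho,2)$. Then $V[C]$ has the same cardinals as $V$ and satisfies $\rho \le 2^{\aleph_0}$. Let $\Gamma \in V[C]$ be a graph whose subgraphs of size less than $\kappa$ are $\mu$-colorable in $V[C]$. After adding isolated vertices, we may assume that its vertex set is a cardinal $\lambda$ for which $V$ has an ultrafilter $\cU$ as in the hypothesis. Let $j : V \to N$ be the ultrapower embedding by $\cU$, and let $s \in N$ be represented by the identity function on $\powerset_\kappa(\lambda)$. Then $j[\lambda] \subset s \subset j(\lambda)$ by fineness, and $N$ satisfies $|s| < j(\kappa)$.

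 Let $Y = j(\rho) \setminus j[\rho]$. Because $\cU$ is small at $\rho$, we have $|Y| \le \rho \le 2^{\aleph_0}$ in $V[C]$. By Lemma \ref{lem:centered} applied in $V[C]$, it is enough to show that $\Gamma$ is $\mu$-colorable in $V[C][D]$ whenever $D : Y \to 2$ is $V[C]$-generic for $\Fn(Y,2)$.

 Define $C^+ : j(\rho) \to 2$ by $C^+(j(\alpha)) = C(\alpha)$ for $\alpha < \rho$ and $C^+ \restriction Y = D$. By the product lemma, $C^+$ is generic over $V$, and hence over $N$, for $\Fn(j(\rho),2) = j(\Fn(\rho,2))$. It contains $j(p)$ for every finite $p \subset C$, so $j$ extends to an elementary embedding $j : V[C] \to N[C^+]$. By elementarity, the subgraph of $j(\Gamma)$ with vertex set $s$ has a $j(\mu)$-coloring $c \in N[C^+]$. The map $v \mapsto c(j(v))$ is then a $j(\mu)$-coloring of $\Gamma$ in $V[C][D]$. Because $\cU$ is small at $\mu$, this uses only $\mu$ many colors.
\end{proof}

\section{Small ultrafilters without weakly compact cardinals}\label{sec:small}

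This section is devoted to Theorem \ref{thm:small}. For a regular cardinal $\theta$, consider the game of length $\theta$ in which two players build a descending sequence of conditions in a poset, with player II moving at the even stages, including the limit stages. The poset is \emph{$\theta$-strategically closed} if player II has a strategy that always provides her with a legal move. Such a poset adds no sequences of ordinals of length less than $\theta$. We will use the following two standard facts, for which see Cummings \cite{Cum}. In both, $N$ is an inner model of ZFC that is closed under $\lambda$-sequences.
\begin{enumerate}[(A)]
 \item\label{fact:closure} If $\bR \in N$ is $\lambda^+$-c.c.\ in $V$ and $G$ is $V$-generic for $\bR$, then $N[G]$ is closed under $\lambda$-sequences in $V[G]$.
 \item\label{fact:generic} If $\bR$ is $\lambda^+$-strategically closed in $N$ and $|\powerset(\bR) \cap N| \le \lambda^+$ in $V$, then every condition belongs to an $N$-generic filter $H \in V$. For every such $H$, the model $N[H]$ is closed under $\lambda$-sequences in $V$.
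\end{enumerate}

Fix a regular uncountable cardinal $\delta$; it does not need to be measurable yet. For an inaccessible cardinal $\alpha > \delta$, let $\bA_\alpha$ be the set of partial functions from $\delta \times \alpha$ to $2$ of size less than $\alpha$, ordered by reverse inclusion. We identify a generic filter on $\bA_\alpha$ with its union $g : \delta \times \alpha \to 2$, which we picture as a matrix with $\delta$ rows. For a partial function $p$ on $\delta \times \alpha$ and $\xi < \delta$, we write $p^{\ge \xi}$ for the restriction of $p$ to $[\xi,\delta) \times \alpha$.

Let $\bQ_\alpha$ have the same conditions as $\bA_\alpha$, with the preorder
\[ q \le^* p \iff p^{\ge \xi} \subset q \text{ for some } \xi < \delta.\]
Thus $\bQ_\alpha$ disregards boundedly many rows. For $g : \delta \times \alpha \to 2$ we define
\[ h(g) = \{ q \in \bQ_\alpha : q^{\ge \xi} \subset g \text{ for some } \xi < \delta\},\]
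and we note that $h(g)$ is unchanged if boundedly many rows of $g$ are altered.

\begin{lem}[ZFC]\label{lem:Q}
 Let $\alpha > \delta$ be inaccessible.
 \begin{enumerate}
  \item\label{item:projection} If $g$ is generic for $\bA_\alpha$, then $h(g)$ is generic for $\bQ_\alpha$.
  \item\label{item:strategic} The poset $\bQ_\alpha$ is $\alpha$-strategically closed.
  \item\label{item:tree} The poset $\bQ_\alpha$ forces that there is an $\alpha$-Aronszajn tree.
 \end{enumerate}
\end{lem}
\begin{proof}
 If $\xi$ witnesses $q \le^* p$, then $p \cup q^{\ge \xi}$ is a condition that contains $p$ and lies $\le^*$-below $q$. Consequently, for each dense subset $E$ of $\bQ_\alpha$, the conditions lying $\le^*$-below a member of $E$ are dense in $\bA_\alpha$, and so $h(g)$ meets $E$. The set $h(g)$ is closed upward, and any two of its members $q,q'$ have the lower bound $g \restriction (\dom q \cup \dom q')$ in $h(g)$. This proves \eqref{item:projection}.

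 For \eqref{item:strategic}, player II keeps her own moves increasing under inclusion. If her last move was $p$ and player I replies with $q$, she plays $p \cup q^{\ge \xi}$ as above. At limit stages she plays the union of her previous moves.

 For \eqref{item:tree}, let $h$ be generic. By \eqref{item:strategic}, $\alpha$ is still inaccessible in $V[h]$. Let $T$ consist of the members of $h$ whose domain is $\delta \times \beta$ for some $\beta < \alpha$, ordered by inclusion. By genericity $T$ is a tree of height $\alpha$, and its levels have size less than $\alpha$. The union of a cofinal branch would be a function $b : \delta \times \alpha \to 2$ with $b \restriction (\delta \times \beta) \in h$ for all $\beta < \alpha$. Suppose toward a contradiction that a condition $p_0$ forces $\dot b$ to be such a function.

 We build a sequence of conditions $\langle p_\eta : \eta \le \delta \rangle$ that is increasing under inclusion, taking unions at limit stages. Given $p_\eta$, choose $\gamma_\eta < \alpha$ with $\langle \eta,\gamma_\eta \rangle \notin \dom p_\eta$. Choose $r \le^* p_\eta$ and $e \in 2$ such that $r$ forces $\dot b(\eta,\gamma_\eta) = e$, and choose a witness $\xi > \eta$ to $r \le^* p_\eta$. Let $p_{\eta+1}$ be the extension of $p_\eta \cup r^{\ge \xi}$ that takes the value $1-e$ at $\langle \eta,\gamma_\eta \rangle$. Because $p_{\eta+1} \le^* r$, the final condition $p_\delta$ forces
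 \[ \dot b(\eta,\gamma_\eta) \ne p_\delta(\eta,\gamma_\eta) \quad \text{for all $\eta < \delta$.}\]
 Take $\beta < \alpha$ above every $\gamma_\eta$. Then $p_\delta$ forces that $\dot b \restriction (\delta \times \beta)$ disagrees with $p_\delta$ in every row, so that these two conditions are incompatible in $\bQ_\alpha$. But it also forces that both belong to the generic filter, which is a contradiction.
\end{proof}

For the rest of the section, assume that GCH holds, that $\kappa > \delta$ is supercompact, and that no cardinal above $\kappa$ is inaccessible. Let $\bP = \bP_\kappa$ be the Easton-support iteration of length $\kappa$ that forces with
\[\bA_\alpha \times \bQ_\alpha, \]
as computed in the extension by $\bP_\alpha$, at every stage $\alpha$ that is a Mahlo cardinal between $\delta$ and $\kappa$. All other stages are trivial. The iterand at stage $\alpha$ has size $\alpha$ and is $\alpha$-strategically closed, so the usual analysis of Easton iterations \cite{Cum} applies. For Mahlo $\alpha \le \kappa$, the poset $\bP_\alpha$ is $\alpha$-c.c., has size at most $\alpha$, and preserves the inaccessibility of $\alpha$. The part of the iteration after a given stage is forced to be $\theta$-strategically closed, where $\theta$ is the next nontrivial stage.

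Our model $W$ will be the extension by $\bP * \dot\bQ_\kappa$. The next lemma says that the supercompactness of $\kappa$ comes back, in a generic sense, once we are given a matrix that induces the generic filter on $\bQ_\kappa$, together with one further matrix.

\begin{lem}[ZFC]\label{lem:resurrection}
 Under the assumptions above, let $G * (g^0 \times g^1)$ be $V$-generic for $\bP * (\dot\bA_\kappa \times \dot\bA_\kappa)$, let $W = V[G][h(g^0)]$, and let $\lambda > \kappa$ be regular in $V$. Then $V[G][g^0 \times g^1]$ contains a fine ultrafilter $\cV$ on the Boolean algebra of subsets of $\powerset_\kappa(\lambda)^W$ that lie in $W$, such that every function in $W$ from $\powerset_\kappa(\lambda)^W$ to an ordinal less than $\kappa$ is constant on a set in $\cV$.
\end{lem}
\begin{proof}
 Let $k : V \to N$ be the ultrapower embedding by a normal fine $\kappa$-complete ultrafilter on $\powerset_\kappa(\lambda)$. It has critical point $\kappa$, we have $k(\kappa) > \lambda$, and $N$ is closed under $\lambda$-sequences. By GCH,
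 \[|k(\kappa^+)| \le (\kappa^+)^{\lambda^{<\kappa}} = \lambda^+.\]
 In $N$ the cardinal $\kappa$ is Mahlo, and no cardinal in the interval $(\kappa,\lambda]$ is inaccessible. Therefore $k(\bP)$ factors as $\bP * (\dot\bA_\kappa \times \dot\bQ_\kappa) * \dot\bR$, where $\dot\bR$ is forced over $N$ to be $\lambda^+$-strategically closed and of size $k(\kappa)$.

 By Lemma \ref{lem:Q}\eqref{item:projection} applied in $V[G][g^0]$, the pair $g^0 \times h(g^1)$ is $V[G]$-generic for $\bA_\kappa \times \bQ_\kappa$. We use it at stage $\kappa$ of $k(\bP)$, and we define
 \[ V_1 = V[G][g^0 \times h(g^1)] \quad\text{and}\quad N_1 = N[G][g^0 \times h(g^1)].\]
 The forcing used so far has a dense subset of size $\kappa$. Hence $N_1$ is closed under $\lambda$-sequences in $V_1$ by \eqref{fact:closure}, and $N_1$ satisfies $2^{k(\kappa)} = k(\kappa^+)$. By \eqref{fact:generic} there is an $N_1$-generic filter $G' \in V_1$ for $\bR$, and $N_2 = N_1[G']$ is closed under $\lambda$-sequences in $V_1$. The conditions in $G$ have support bounded in $\kappa$, so $k$ extends to $k : V[G] \to N_2$.

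 It remains to lift $k$ through $\bQ_\kappa$. By elementarity, $N_2$ satisfies that $k(\bQ_\kappa) = \bQ_{k(\kappa)}$ is $k(\kappa)$-strategically closed and has $k(\kappa^+)$ many subsets. The matrix $g^0$ belongs to $N_2$ and has size $\kappa$ there, so it is a condition in $k(\bQ_\kappa)$. For every $q \in h(g^0)$ we have $k(q) = q$ and $g^0 \le^* q$. By \eqref{fact:generic} there is an $N_2$-generic filter $H \in V_1$ for $k(\bQ_\kappa)$ containing $g^0$, and $k$ extends within $V_1$ to
 \[k : W \to N_2[H].\]

 Because $k[\lambda] \in N$ and $\lambda < k(\kappa)$, we have $k[\lambda] \in k(\powerset_\kappa(\lambda)^W)$. Let $\cV$ consist of the sets $X \subset \powerset_\kappa(\lambda)^W$ in $W$ such that $k[\lambda] \in k(X)$. This is a fine ultrafilter and it belongs to $V_1$. If $f \in W$ maps $\powerset_\kappa(\lambda)^W$ to an ordinal less than $\kappa$, then $\nu = k(f)(k[\lambda])$ is less than $\kappa$ and so is fixed by $k$. Thus $f$ has the constant value $\nu$ on a set in $\cV$.
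\end{proof}

The matrices required by Lemma \ref{lem:resurrection} do not exist in $W$. The point of the following proof is that the corresponding matrices for an ultrapower of $W$ do exist in $W$.

\begin{proof}[Proof of Theorem \ref{thm:small}]
 Let $\delta$ be measurable. Let $G * g$ be $V$-generic for $\bP * \dot\bA_\kappa$, and put
 \[ h = h(g) \quad\text{and}\quad W = V[G][h] \subset V[G][g].\]
 The poset $\bP * \dot\bA_\kappa$ is $\delta^+$-strategically closed, so none of these models has a new $\delta$-sequence of ordinals.

 \begin{claim}
  Statement \eqref{item:no-wc} holds in $W$.
 \end{claim}
 \begin{proof}
  By Lemma \ref{lem:Q} applied in $V[G]$, the cardinal $\kappa$ is inaccessible in $W$ and is not weakly compact there. Any other weakly compact cardinal $\alpha > \delta$ of $W$ would be Mahlo in $V$, and hence a nontrivial stage of $\bP$. View this stage as forcing first with $\bA_\alpha$, which does not change the definition of $\bQ_\alpha$, and then with $\bQ_\alpha$. By Lemma \ref{lem:Q}\eqref{item:tree} it adds an $\alpha$-Aronszajn tree. The later stages of $\bP$ and the poset $\bQ_\kappa$ add no subsets of $\alpha$, so the tree has no cofinal branch in $W$.
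 \end{proof}

 Let $U \in V$ be a nonprincipal $\delta$-complete ultrafilter on $\delta$. It is still such an ultrafilter in $V[G][g]$. Let $i$ be the embedding of $V[G][g]$ into its ultrapower by $U$. Each of the models $V$, $V[G]$, and $W$ is closed under $\delta$-sequences in $V[G][g]$, so the restriction of $i$ to any one of them is the ultrapower embedding as computed in that model. In particular, $i \restriction W$ is definable in $W$.

 Let $M$ be the ultrapower of $V$ and let $\delta' = i(\delta)$. The critical point of $i$ is $\delta$, and $i(\kappa) = \kappa$ because $\kappa$ is inaccessible. By elementarity, $i(G) * i(g)$ is $M$-generic for $i(\bP * \dot\bA_\kappa)$, and the ultrapower of $W$ is $M[i(G)][i(h)]$. The model $M[i(G)]$ is contained in $V[G]$. In that model our posets are defined using $\delta'$ in place of $\delta$, so $i(g)$ is a function from $\delta' \times \kappa$ to $2$, and $i(h) = h(i(g))$.

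 \begin{claim}\label{claim:matrices}
  In $W$ there is a pair $g^0 \times g^1$ that is $M[i(G)]$-generic for $i(\bA_\kappa) \times i(\bA_\kappa)$ and satisfies $h(g^0) = i(h)$.
 \end{claim}
 \begin{proof}
  First we show that
  \begin{equation}\label{eq:tail}
   i(g)^{\ge \delta} = \bigcup_{q \in h} i(q)^{\ge \delta}.
  \end{equation}
  If $q \in h$, then $q^{\ge \xi} \subset g$ for some $\xi < \delta$. Because $i(\xi) = \xi$, we get $i(q)^{\ge \xi} \subset i(g)$, and so $i(q)^{\ge \delta} \subset i(g)^{\ge \delta}$. Conversely, each point of $\delta' \times \kappa$ is represented by a function from $\delta$ to $\delta \times \kappa$. If $x$ is the range of this function, then $q = g \restriction x$ belongs to $h$ and the point lies in the domain of $i(q)$. This proves \eqref{eq:tail}. The right-hand side is defined in $W$, so $i(g)^{\ge \delta} \in W$.

  The function $i(g)^{\ge \delta}$ is $M[i(G)]$-generic for the poset of partial functions from $[\delta,\delta') \times \kappa$ to $2$ of size less than $\kappa$. In $M$, choose a bijection from $[\delta,\delta') \times \kappa$ onto the disjoint union of two copies of $\delta' \times \kappa$ that sends each point of $[\delta+1,\delta') \times \kappa$ to the same point of the first copy. This is possible because the row $\{\delta\} \times \kappa$ and the set of points still to be covered both have size $\kappa$ in $M$. The bijection transforms $i(g)^{\ge \delta}$ into a pair $g^0 \times g^1 \in W$ that is generic as required. The matrices $g^0$ and $i(g)$ agree outside the first $\delta+1$ rows, and $\delta + 1 < \delta'$, so $h(g^0) = h(i(g)) = i(h)$.
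 \end{proof}

 Let $\lambda > \kappa$ be regular in $V$. The assumptions of Lemma \ref{lem:resurrection} hold in $M$ for $\delta'$, $\kappa$, and $i(\lambda)$. We apply the lemma to the $M$-generic object $i(G) * (g^0 \times g^1)$ given by Claim \ref{claim:matrices}. The model that plays the role of $W$ there is $M[i(G)][h(g^0)]$, which is the ultrapower of $W$. We obtain a fine ultrafilter
 \[\cV \in M[i(G)][g^0 \times g^1] \subset W\]
 that measures all subsets of $i(\powerset_\kappa(\lambda)^W)$ lying in this ultrapower. Working in $W$, define
 \[ \cU = \{ X \subset \powerset_\kappa(\lambda) : i(X) \in \cV \}.\]
 This is an ultrafilter. It is fine because $i$ sends $\{x : \xi \in x\}$ to $\{x : i(\xi) \in x\}$, which belongs to $\cV$.

 \begin{claim}\label{claim:size}
  In $W$, the ultrafilter $\cU$ is $\delta$-complete and $|j_\cU(\mu)| \le |i(\mu)|$ for all $\mu < \kappa$.
 \end{claim}
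 \begin{proof}
  Let $\mu < \kappa$ and let $f : \powerset_\kappa(\lambda) \to \mu$ be a function in $W$. Then $i(f)$ takes values in $i(\mu) < \kappa$, so it has a constant value $v(f) < i(\mu)$ on a set in $\cV$. Two such functions $f$ and $f'$ agree on a set in $\cU$ if and only if $v(f) = v(f')$. Hence there are at most $|i(\mu)|$ many of them up to equality almost everywhere. If $\mu < \delta$, then $v(f) < \mu$ is fixed by $i$, so $f$ has the constant value $v(f)$ on a set in $\cU$. This shows that $\cU$ is $\delta$-complete.
 \end{proof}

 Finally, let $\mu < \kappa$ be an infinite cardinal of $W$ whose cofinality in $W$ is not $\delta$. Because $\delta$ is regular in $W$, the cofinality of $\mu$ in $V$ is not $\delta$ either. We compute $|i(\mu)|$ in $V$ using GCH. If $\mu < \delta$, then $i(\mu) = \mu$. If $\cf(\mu) > \delta$, then $|i(\mu)| \le \mu^\delta = \mu$. If $\cf(\mu) < \delta < \mu$, then every function from $\delta$ to $\mu$ is bounded on a set in $U$, so $i(\mu)$ is the supremum of the ordinals $i(\nu)$ for $\nu < \mu$, each of which has cardinality at most $|\nu|^\delta < \mu$. In every case $|i(\mu)| = \mu$, so $\cU$ is small at $\mu$ by Claim \ref{claim:size}. This proves \eqref{item:ultrafilters}.
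\end{proof}

\section{Chromatic compactness without measurable cardinals}\label{sec:main}

We now put the two steps together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Start with a supercompact cardinal $\kappa$. By Menas \cite{Men} we may assume that GCH holds. By cutting off the universe at the least inaccessible cardinal above $\kappa$, if there is one, we may assume that there is none. Choose a measurable cardinal $\delta < \kappa$ and let $W$ be the model given by Theorem \ref{thm:small}. Let $W[C]$ be obtained from $W$ by adding $\delta^+$ many Cohen reals. This preserves cardinals and cofinalities, so in $W[C]$ the cardinal $\delta$ is weakly inaccessible and less than $2^{\aleph_0}$. The cardinal $\kappa$ remains inaccessible because the forcing has size less than $\kappa$.

 Let $\mu < \kappa$ be an infinite cardinal with $\cf(\mu) \ne \delta$. The ultrafilters given by Theorem \ref{thm:small} are small at both $\delta^+$ and $\mu$. By Proposition \ref{prop:Cohen} with $\rho = \delta^+$, the principle $\CC(\kappa,\mu)$ holds in $W[C]$.

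 It remains to check that no inaccessible cardinal $\alpha$ of $W[C]$ is weakly compact. We have $\alpha > 2^{\aleph_0} \ge \delta^+$. In $W$ the cardinal $\alpha$ is inaccessible and not weakly compact, so there is an $\alpha$-Aronszajn tree. Forcing of size less than $\alpha$ cannot add a cofinal branch to it, because a single condition would decide cofinally many nodes of the branch. Thus $\alpha$ is not weakly compact in $W[C]$.
\end{proof}

The corollary follows by standard arguments, which we include for completeness.

\begin{proof}[Proof of Corollary \ref{cor:consequences}]
 For (1), the graphs of size less than $\kappa$ are $\kappa$-presentable, and every $\mu$-colorable graph is the $\kappa$-directed union of its subgraphs of size less than $\kappa$, which are $\mu$-colorable. So it suffices to show that a $\kappa$-directed colimit of $\mu$-colorable graphs is $\mu$-colorable. Every subgraph of the colimit of size less than $\kappa$ has a homomorphism to some graph in the diagram, and is therefore $\mu$-colorable. Now apply $\CC(\kappa,\mu)$.

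 For (2), use $\CC(\kappa,\mu)$ to choose a subgraph $\Gamma_0$ of $\Gamma$ of size less than $\kappa$ that is not $\mu$-colorable. Suppose that $c$ is a $\mu$-coloring of $\Gamma \times \Delta$, and assign to each vertex $y$ of $\Delta$ the function $c(-,y) : \Gamma_0 \to \mu$. If two adjacent vertices received the same function, then that function would be a $\mu$-coloring of $\Gamma_0$. So we have colored $\Delta$ with $\mu^{|\Gamma_0|} < \kappa$ colors, which is a contradiction.
\end{proof}

\begin{rem}
 Theorem \ref{thm:main} stops short of giving $\CC(\kappa,\mu)$ for every $\mu < \kappa$. When $\cf(\mu) = \delta$ it shows only that a graph whose small subgraphs are $\mu$-colorable is $\mu^+$-colorable. We do not know whether chromatic compactness for all $\mu < \kappa$ at once implies the existence of a measurable cardinal. Our use of Lemma \ref{lem:centered} requires a large continuum, and we also do not know whether $\CC(\kappa,\aleph_0)$ together with the Continuum Hypothesis implies the existence of a measurable cardinal. Finally, our cardinal $\kappa$ is inaccessible, and the method does not decide whether $\CC(\beth_\omega,\aleph_0)$ is consistent.
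\end{rem}

\end{document}
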